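# Two-Dimensional Weakly Interacting Bose Gas on the Superfluid Side of the Fluctuation Region: Universal Functions to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the universal equation of state and quasicondensate density of the two-dimensional Bose gas, defined by the classical $|\psi|^4$ model in the thermodynamic limit followed by the weak-coupling limit. We prove that on the superfluid side both have asymptotic expansions to all orders, with factorial remainder bounds and with coefficients given by the loop expansion. The mean-field equation of state is exact up to relative order $X^{-3}$, where $X$ is the scaled distance from the transition. The quasicondensate density has a correction of relative order $X^{-2}$, which we give in closed form. An exact relation connects the two functions through the transition. We also prove the mean-field law for the superfluid density on tori of up to stretched-exponential size.

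## I. Introduction

The mean-field (MF) theory of the two-dimensional Bose gas expands about a condensate that does not exist at positive temperature. Its accuracy is therefore not evident, even far from the Berezinskii–Kosterlitz–Thouless transition.

Prokof'ev and Svistunov [1] described the weakly interacting gas near the transition by three universal functions of $X=(\mu-\mu_c)/U$. In units $\hbar=m=T=1$,

$$\theta=2n-\mu/U,\qquad g=\tfrac{\pi}{2}\sqrt Q,\qquad f=\tfrac{\pi}{2}n_s .\tag{1}$$

Here $U$ is the interaction, $n$ and $n_s$ are the total and superfluid densities, and $Q=2n^2-\langle|\psi|^4\rangle$. They computed these functions to about 1% by Monte Carlo simulation. Let $t$ be the large root of

$$t-\pi^{-1}\ln t=Y,\qquad Y=X+\pi^{-1}\ln(2\xi_\mu),\tag{2}$$

where $\xi_\mu\approx13$ locates the transition. Their MF laws for $X\to\infty$ then read

$$\theta\simeq t,\qquad g\simeq\pi t/2,\qquad f\simeq\pi t/2-1/4 .\tag{3}$$

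These laws came without error estimates, and the accuracy of the first two was reported as unexpected. Functional renormalization group calculations [2,3] agree with the simulations, but rest on truncations.

The same model is known in field theory as the O(2) scalar field with a Mexican-hat potential. Jevicki [4] computed its vacuum energy to two loops and found that the infrared divergences cancel; see also [5]. Mariño and Reis [6] studied the large orders of the O($N$) series, and state as an expectation that it is the true asymptotic expansion.

Rigorous low-temperature expansions exist for the plane rotator at fixed lattice spacing [7] and for lattice O($N$) models in three or more dimensions [8]. In the continuum they exist for the one-component $\phi^4$ field [9,10]. None of these covers the functions (1), which involve a continuous symmetry, infinite volume and the continuum limit together.

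That case is the subject of this paper. Section II states the results and Sec. III proves the expansion. Section IV evaluates the first coefficients, treats the superfluid density and compares with the data of [1]. Section V summarizes what remains open.

## II. Universal relations

We use the lattice model simulated in [1], on a torus of side $L$ and spacing $a$:

$$H=\int\Big[\tfrac12|\nabla\psi|^2+\tfrac U2|\psi|^4-\mu|\psi|^2\Big].\tag{4}$$

Here $\int=a^2\sum_x$, and $\nabla$ is the forward difference quotient. Unless stated otherwise, $L\to\infty$ is taken first, and $n$ and $Q$ denote any limit points. Weak coupling means $Ua^2\to0$ at fixed

$$Y=\mu/U-\pi^{-1}\ln(8/Ua^2).\tag{5}$$

This is the $Y$ of Eq. (2). Indeed, at chemical potential $-\delta$ the ideal lattice and quantum gases have densities $(2\pi)^{-1}\ln(16/\delta a^2)$ and $(2\pi)^{-1}\ln(1/\delta)$, so the quantum gas corresponds to $a^2=16$. The proofs use only (5).

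Write the pressure as

$$P=P_0+\mu^2/4U+U\Phi_{\rm lat},\tag{6}$$

where $P_0$ is the ideal lattice pressure at $\mu\to0^-$.

*Relations valid for all $X$.*

**Theorem 1.** At weak coupling $\Phi_{\rm lat}\to\Phi(Y)$, and $\Phi+Y^2/4$ is convex. All limit points of $\theta$ lie between $2\Phi'(Y-0)$ and $2\Phi'(Y+0)$. In the limit,

$$Q=\theta^2/2+\theta/\pi+2\Phi .\tag{7}$$

Thus $g$ is determined by the equation of state. This is a classical-field counterpart of obtaining the contact from the pressure [11].

*Asymptotic behavior at $X\to\infty$.* Our main result is the following.

**Theorem 2.** There are numbers $\Phi_k$ and constants $C,s$ such that, for all $M\ge1$ and $t\ge8$,

$$\Phi=\frac{t^2}{4}-\frac{t}{2\pi}+\sum_{k=0}^{M-1}\frac{\Phi_k}{t^k}+R_M,\tag{8}$$

$$\theta=t-\frac{2}{1-1/\pi t}\sum_{k=1}^{M-1}\frac{k\Phi_k}{t^{k+1}}+R_M',\tag{9}$$

with $|R_M|,|R'_M|\le(CM)^{sM}t^{-M}$. The number $\Phi_k$ is the limit of the $(k+2)$-loop coefficient on a sequence of tori with $a\to0$ and $L\to\infty$. The first one is

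$$\Phi_0=\frac1{48}+\frac{9\,\mathrm L}{16\pi^2}=0.06536\ldots,\qquad \mathrm L=1-\frac1{2^2}+\frac1{4^2}-\frac1{5^2}+\cdots\tag{10}$$

The value (10) is Jevicki's coefficient in our normalization. What is new is that the series describes the actual model, to all orders.

When (8) and (9) are inserted in (7), the terms containing $\Phi_1$ cancel at order $1/t$. Hence $Q=t^2+2\Phi_0+O(t^{-2})$, and

$$\theta=t+O(t^{-2}),\qquad g=\frac\pi2\Big(t+\frac{\Phi_0}{t}\Big)+O(t^{-3}).\tag{11}$$

*Superfluid density.* Let $f_L=-\frac\pi2\,\partial_\vartheta^2\ln Z|_{\vartheta=0}$, where $\vartheta$ is a phase twist across the torus.

**Theorem 3.** Measure lengths in units of $(4Ut)^{-1/2}$. Let $t\to\infty$, $a\to0$ and $L\to\infty$, with $L/a$ even and $\ln(L/a)\le t^{1/21}$. Then $f_L-\pi t/2\to-1/4$.

## III. Analytic procedure

We first show that cutoffs polynomial in $t$ approximate the universal functions to any power of $1/t$. With such cutoffs the field is almost constant, and integration by parts loses only logarithms at each order.

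Combining integration by parts with the infrared bound is the idea of [7]. Separating a slow phase from fast fields goes back to Popov [12]. Below, $C$ and $c$ denote large and small positive absolute constants that may change from line to line, and $a\le1/4$.

### A. Removing the cutoffs

Let $\mathbb E$ be the Gaussian average with action $\frac12\int(|\nabla\psi|^2+|\psi|^2)$, and let $\omega(k)$ be the symbol of $-\Delta$. Let $G_0$ be the variance of one real component on the infinite lattice. Put

$$:\!|\psi|^2\!:\;=|\psi|^2-2G_0,\qquad :\!|\psi|^4\!:\;=|\psi|^4-8G_0|\psi|^2+8G_0^2,$$

$$\alpha_{a,L}(u,r)=L^{-2}\ln\mathbb E\exp\Big[-\int\big(u:\!|\psi|^4\!:+\,r:\!|\psi|^2\!:\big)\Big].\tag{12}$$

**Lemma 1.** Let $u>0$ and $B\ge\max(2,u,1/u,|r|)$. The limit $\alpha=\lim_{a\to0}\lim_{L\to\infty}\alpha_{a,L}$ exists, locally uniformly in $r$, and $|\alpha|\le B^C$. If $L\ge2$ and $a\le(BL)^{-C}$, then $|\alpha_{a,L}-\alpha|\le B^C/L$.

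*Proof.* We follow the standard arguments of Nelson and Guerra [13], keeping the dependence on $B$ and $L$ polynomial.

(i) *Stability.* Let $\mathcal V_a$ be the interaction on a rectangular torus with sides in $[1,L]$, Wick ordered for now with the variance of that torus. The continuum case $a=0$ is allowed. Let $\mathcal V_{a,\Lambda}$ be the same object for the field restricted to $|k|\le\Lambda$, with $\Lambda\ge2$.

In each Fourier term of $\|\mathcal V_a-\mathcal V_{a,\Lambda}\|_2^2$, the largest momentum $k_*$ exceeds $\Lambda$ and is fixed by the others, of which there are at most three. Since

$$(1+\omega(k_*))^{-1}\le C\Lambda^{-1}\prod_i(1+|k_i|)^{-1/3},$$

the remaining sums converge. Thus $\|\mathcal V_a-\mathcal V_{a,\Lambda}\|_2\le CBL\Lambda^{-1/2}$.

Pointwise, $\mathcal V_{a,\Lambda}\ge-CB^3L^2\ln^2\Lambda$. By hypercontractivity [13], a quartic polynomial $F$ of Gaussian variables obeys $\Pr(|F|>1)\le C\exp(-c\|F\|_2^{-1/2})$. Summing over dyadic $\Lambda$, and using Jensen's inequality for the lower bound, we get

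$$\mathbb E e^{-\mathcal V_a}\ge1,\qquad \mathbb E e^{-2\mathcal V_a}\le\exp[(BL)^C].\tag{13}$$

(ii) *Lattice error.* Build the lattice and continuum fields from the same Gaussian variables for $|k|\le a^{-1/2}$. These modes have no umklapp terms, and $\omega/k^2=1+O(a)$. Hence $\|\mathcal V_a-\mathcal V_0\|_2\le CBLa^{1/4}$. Now

$$\mathbb E e^{-\mathcal V_a}\le e\,\mathbb E e^{-\mathcal V_0}+\|e^{-\mathcal V_a}\|_2\Pr(|\mathcal V_a-\mathcal V_0|>1)^{1/2}.$$

For $a\le(BL)^{-C}$ the last term is at most 1. The same holds with $a$ and $0$ exchanged. By (13), the two logarithms differ by at most 2.

(iii) *Finite-size error.* The variance and the pressure of the massive Gaussian field on an $L_1\times L_2$ torus differ from their infinite-lattice values by $O(e^{-c\min L_i})$, uniformly in $a$. So changing the Wick ordering to $G_0$ shifts $r$ and the energy density by $O(Be^{-c\min L_i})$.

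Let $F(L_1,L_2)$ be the full pressure, with ordering $G_0$, minus the infinite-volume Gaussian pressure. The partition function is $\mathrm{Tr}\,\mathcal T^{L_2/a}$ with a positive transfer matrix $\mathcal T$. Hence $F$ is nonincreasing in $L_2$, and by symmetry in $L_1$.

Fix $l\in[1,2]$, a multiple of $a$. Monotonicity and (13) give $|F|\le B^C$ for $L_1,L_2\ge l$. From $\mathrm{Tr}\,\mathcal T^{L_2/a}\le\|\mathcal T\|^{(L_2-l)/a}\,\mathrm{Tr}\,\mathcal T^{l/a}$ we obtain

$$0\le F(L_1,L_2)-F(L_1,\infty)\le B^C/L_2 .$$

Using this in both directions gives $|\alpha_{a,L}-\alpha_{a,\infty}|\le B^C/L$.

(iv) The function $\alpha_{a,L}$ is convex in $r$ and bounded, hence Lipschitz with constant $B^C$. The change of Wick ordering therefore costs at most $B^Ce^{-cL}$. For $a\le(BL)^{-C}$, both $\alpha_{a,L}$ and $\alpha_{a,\infty}$ thus lie within $B^C/L$ of $L^{-2}\ln\mathbb E e^{-\mathcal V_0}$. This last quantity is independent of $a$ and continuous in $L$, and the lemma follows. ∎

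### B. Proof of Theorem 1

Choose any $t>0$ and the unit of length such that $4Ut=1$. Then $G_0=(4\pi)^{-1}\ln(32/a^2)+o(1)$, and the Gaussian pressure is $P_0-G_0-1/4\pi+o(1)$. Put

$$y=\mu/U-4G_0=Y+\pi^{-1}\ln t+o(1).$$

The Hamiltonian (4) is the Gaussian action, plus the interaction (12) with $u=1/8t$ and $r=-\frac12-y/4t$, plus the energy density $4UG_0^2-(2\mu+1)G_0$. Lemma 1 gives

$$\Phi=-y^2/4-t/\pi+4t\,\alpha(u,r).\tag{14}$$

The pressure is jointly convex in $(\mu,U)$, and $(n,-\frac12\langle|\psi|^4\rangle)$ is a subgradient. Varying $\mu$ in (6) gives the statements on convexity and on $\theta$.

Next, move along the line $\mu\to\mu+\delta(\mu-U/\pi)$, $U\to U(1+\delta)$, on which $Y$ becomes $Y+O(\delta^2)$. With $z=\mu/U$, the convex function

$$\frac{P(\delta)-P_0}{U}-\frac{(1+\delta)z^2}{4}+\frac{z\delta}{2\pi}$$

converges to

$$\frac{\delta^2}{4\pi^2(1+\delta)}+(1+\delta)\,\Phi\big(Y+O(\delta^2)\big).$$

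Since $\Phi$ is locally Lipschitz, this limit has derivative $\Phi(Y)$ at $\delta=0$. Subgradients therefore converge:

$$(z-1/\pi)n-\tfrac12\langle|\psi|^4\rangle-z^2/4+z/2\pi\to\Phi(Y).$$

With $n=(z+\theta)/2$, the left side equals $Q/2-\theta^2/4-\theta/2\pi$. This proves (7). ∎

### C. Small fields and a change of variables

From now on $t$ solves (2). With $\varepsilon=t^{-1/2}$ we have $y=t$, $u=\varepsilon^2/8$ and $r=-3/4$. Completing the square gives

$$\alpha_{a,L}=\frac1{8\varepsilon^2}-\frac{G_0}2+\varepsilon^2G_0^2+L^{-2}\ln\frac{Z}{Z_{\rm Gauss}},\tag{15}$$

where $Z$ is the partition function of

$$S=\int\Big[\tfrac12|\nabla\psi|^2+\tfrac{\varepsilon^2}8(|\psi|^2-v^2)^2\Big],\qquad v^2=\varepsilon^{-2}+4G_0 .$$

Let $L\ge2$, let $L/a$ be even, and put $N=(L/a)^2$. For a large absolute constant $\ell_0$, we assume

$$\ell\ge\max(\ell_0,\ln(N/\varepsilon)),\qquad \varepsilon\le\rho\equiv\ell^{-5}.\tag{16}$$

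Let $G=(1-\Delta)^{-1}$, and let $D=(-\Delta)^{-1}$ on functions of zero mean. Then $G_0$ and $D(0)$ are at most $C\ell$.

**Lemma 2.** Let $\Gamma$ be the event that $\|e^{-i\beta}\psi-\varepsilon^{-1}\|_\infty\le\ell^3$ for some constant phase $\beta$. Then $\Pr(\Gamma^c)\le e^{-c\ell^3}$. Also, $\langle|\psi(x)|^p\rangle\le e^{C_p\ell}$ for each $p$.

*Proof.* Gaussian domination [14] states that $\langle\exp\int F\psi_i\rangle\le\exp(\frac12\int FDF)$ for each real component $\psi_i$ and each real $F$ of zero mean. Let $\psi_0$ be the spatial mean of $\psi$. A union bound gives $\|\psi-\psi_0\|_\infty\le\ell^2$, except with probability $e^{-c\ell^3}$.

Condition on such a $\psi-\psi_0$, and put $d=\big||\psi_0|-v\big|$. The potential is at least $(|\psi|-v)^2/8$. It is therefore at least $d^2/32$ everywhere when $d\ge\ell^3/2$, while it is at most $C\ell^4$ when $d\le1$. So $d\ge\ell^3/2$ has conditional probability at most $e^{-c\ell^6}$. Since $|v-1/\varepsilon|\le1$, the first claim follows.

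Dropping the gradient term gives $\int e^{-S/2}d\psi\le e^{CN\ell}$. Restricting to $|\psi(x)-v|\le1$ gives $Z\ge e^{-CN}$. Thus $\langle e^{S/2}\rangle\le e^{CN\ell}$. The moment bound follows from $|\psi(x)|^2\le v^2+\sqrt{8S}/\varepsilon a$. ∎

Cartesian variables hide the infrared cancellations, and polar variables create power divergences in $1/a$. We therefore rotate only by the smooth part of the phase. With $K=e^{\Delta}$ and real fields $\sigma,\varphi$, set

$$\psi=e^{i\varepsilon K\varphi}\big(\varepsilon^{-1}+\sigma+i\chi\big),\qquad \chi=(1-K)\varphi,\qquad A=\nabla K\varphi .\tag{17}$$

The mean $\varphi_0$ of $\varphi$ is taken modulo $2\pi/\varepsilon$ and generates global rotations. Let $\Omega(d)$ be the set where $\|\sigma\|_\infty\le d$ and $\|\varphi-\varphi_0\|_\infty\le d$.

For $\psi=\varepsilon^{-1}+w$, Eq. (17) determines $\sigma$ from $\varphi$, and $\varphi$ must satisfy

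$$\varphi=K\varphi-\varepsilon^{-1}\sin(\varepsilon K\varphi)+\mathrm{Im}\,(e^{-i\varepsilon K\varphi}w).$$

The operator $K$ is an average and $\varepsilon\ell^3\ll1$. So for $\|w\|_\infty=O(\ell^3)$ the right side is a contraction on sup-norm balls of radius $O(\ell^3)$. This has two consequences.

- If $\|w\|_\infty\le\ell^3$, there is a solution with $|\varphi|,|\sigma|\le2\ell^3$. Hence the image of $\Omega(4\ell^3)$ contains $\Gamma$.
- Two preimages in $\Omega(8\ell^3)$ of one $\psi$ have means differing by $O(\ell^3)$. After a global rotation they lie in one such ball, so they coincide.

Differentiating (17) gives

$$e^{-i\varepsilon K\varphi}\,\delta\psi=\delta\sigma-\varepsilon\chi K\delta\varphi+i(1+\varepsilon\sigma K)\delta\varphi .$$

The Jacobian is thus $\det(1+\varepsilon\sigma K)>0$.

With $\xi=\sigma+i\chi$, the kinetic energy density on a bond $(x,x')$ is

$$\tfrac12|\nabla\xi|^2+a^{-2}\,\mathrm{Re}\big[(1-e^{i\varepsilon aA})(\varepsilon^{-1}+\xi_x^*)(\varepsilon^{-1}+\xi_{x'})\big].$$

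The potential is $\frac18[2\sigma+\varepsilon(\sigma^2+\chi^2-4G_0)]^2$. Expanding in $\varepsilon$, the action minus the logarithm of the Jacobian becomes $S_0+V$, where

$$S_0=\tfrac12\int(|\nabla\sigma|^2+\sigma^2+|\nabla\varphi|^2),\qquad V=\varepsilon\int A\cdot(\sigma\nabla\chi-\chi\nabla\sigma)+V_{\rm reg}.\tag{18}$$

Here $V_{\rm reg}$ is a series in $\varepsilon,\sigma,\chi,A$ that starts at order $\varepsilon$. It contains no negative power of $a$, because in the bond term such a power arises only from the linear part of $\sin(\varepsilon aA)$, which has been displayed. Its terms of order $\varepsilon^j$ have degree at most $j+2$.

Let $\eta$ be a Lipschitz cutoff, equal to 1 on $\Omega(4\ell^3)$ and to 0 outside $\Omega(8\ell^3)$. Let $\nu$ be the probability measure proportional to $\eta\,e^{-S_0-V}$, with $\varphi_0=0$. By Lemma 2 and injectivity, the region where $\eta$ varies has weight at most $e^{-c\ell^3}$. Moreover, $\nu$ reproduces the Gibbs averages of the rotation-invariant polynomials used below, up to $e^{-c\ell^3}$.

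### D. Integration by parts

Call $\sigma(x)$, $\chi(x)$ and the components of $A(x)$ and $\nabla A(x)$ *elementary fields*. On the support of $\nu$ they are bounded by $R=C_0\ell^3$, with $C_0$ an absolute constant.

An *expression* is a power series in $\varepsilon$ whose coefficients are polynomials in these symbols. A term $\kappa\,\varepsilon^j\zeta_1\cdots\zeta_d$ has order $j$, degree $d$ and norm $|\kappa|\rho^jR^d$. The norm of an expression is the sum of the norms of its terms. If all terms of $F$ have order at least $J$, then $|F|\le(\varepsilon/\rho)^J\|F\|$ on the support of $\nu$.

For every elementary field $\zeta$,

$$\|\delta V_{\rm reg}/\delta\zeta(x)\|\le C\rho R^2 .\tag{19}$$

For the local terms this follows from $\rho R\ll1$ and $G_0\le C\ell$. For the Jacobian, the derivative of $j^{-1}\mathrm{Tr}(\varepsilon\sigma K)^j$ has norm $\rho^jR^{j-1}K^j(x,x)\le C\rho^jR^{j-1}$, since $K$ has a positive bounded kernel.

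*Propagators.* Let $p_z$ be the kernel of $e^{z\Delta}$. For $z\le L^2$ and $j\le4$, the standard bounds are

$$\|\nabla^jp_z\|_1\le C(z+a^2)^{-j/2},\qquad \|\nabla^jp_z\|_\infty\le C(z+a^2)^{-1-j/2}.$$

For $z>L^2$, the difference $p_z-L^{-2}$ decays exponentially in $z/L^2$. Up to signs and shifts, the nonzero covariances in $S_0$ are

$$\langle\sigma\sigma\rangle_0=G=\int_0^\infty e^{-z}p_z\,dz,\qquad \langle\chi\chi\rangle_0=(1-K)\int_0^1p_z\,dz,$$

$$\langle\nabla^jK\varphi\;\chi\rangle_0=\int_1^2\nabla^jp_z\,dz,\qquad \langle\nabla^iK\varphi\;\nabla^jK\varphi\rangle_0=\int_2^\infty\nabla^{i+j}p_z\,dz,$$

with $i,j\in\{1,2\}$.

For an elementary field $\zeta$, let $h=\langle\zeta\,(\sigma,\varphi)\rangle_0$, viewed as a direction in field space. Denote its elementary fields by $h_\sigma,h_\chi,h_A,\nabla h_A$. The heat-kernel bounds show that

$$\begin{gathered}\text{these four have }L^1\text{ and }L^\infty\text{ norms}\le C\ell,\\ \|\nabla h_\sigma\|_1+\|\nabla h_\chi\|_1+\|\nabla\nabla G\|_1\le C\ell,\qquad \|G\|_1+\|\nabla G\|_1\le C .\end{gathered}\tag{20}$$

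*First integration.* Since $\partial_hS_0=\zeta$, any monomial $F$ satisfies

$$\nu(\zeta F)\simeq\nu(\partial_hF-F\,\partial_hV).$$

The sign $\simeq$ allows for the term containing the derivative of $\eta$, which is at most $e^{-c\ell^3}\|F\|$. Split

$$\partial_hV=V_h+\varepsilon W_h,\qquad W_h=\int h_A\cdot(\sigma\nabla\chi-\chi\nabla\sigma).\tag{21}$$

In $V_h$, sum by parts to move gradients from $\sigma$ and $\chi$ onto $A$, $h_\sigma$ and $h_\chi$. Then (19) and (20) give $\|V_h\|\le C\ell\rho R^2$. The term $W_h$ cannot be bounded in this way, since its norm is of order $1/a$.

*Second integration.* Write $W_h=\int\sigma I$, where $I=h_A\cdot\nabla\chi-\nabla^*\!\cdot(h_A\chi)$ and $\nabla^*$ is the adjoint of $\nabla$. Let $\gamma=GI$, viewed as a direction for $\sigma$ alone. It does not depend on $\sigma$, and $\partial_\gamma S_0=W_h$. Therefore

$$\nu(FW_h)\simeq\nu(\partial_\gamma F-F\,\partial_\gamma V).$$

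After summation by parts, $\gamma$ is linear in $\chi$, with a kernel built from $(\nabla G)h_A$ and $G\,\nabla h_A$. Young's inequality and (20) give

$$\sup_x\|\gamma(x)\|+\int\|\gamma(x)\|+\int\|\nabla\gamma(x)\|\le C\ell^2R .\tag{22}$$

Since $\gamma$ does not change $A$, no new term of type $W$ appears. The estimate used for $V_h$ gives $\|\partial_\gamma V\|\le C\ell^2\rho R^3$.

Altogether $\nu(\zeta F)\simeq\nu(\mathcal L(\zeta F))$, where

$$\mathcal L(\zeta F)=\partial_hF-FV_h-\varepsilon\,\partial_\gamma F+\varepsilon F\,\partial_\gamma V .\tag{23}$$

We choose the factor $\zeta$ by a fixed ordering and let $\mathcal L$ commute with $\varepsilon$. It never lowers the order, and never raises the difference between degree and order. On terms of degree at most $\ell$, its norm is at most

$$C\big(\ell^2/R^2+\ell\rho R+\rho\ell^3/R+\rho^2\ell^2R^2\big)\le C/\ell\le1/2 .$$

*Iteration.* By translation invariance,

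$$-\varepsilon^3L^{-2}\partial_\varepsilon\ln Z=\langle \mathcal O\rangle,\qquad \mathcal O=\tfrac14E^2+\tfrac12E,$$

where $E=2\varepsilon\sigma+\varepsilon^2(\sigma^2+\chi^2-4G_0)$ is evaluated at one site. We have $\|\mathcal O\|\le1$, and in each term the degree is at most the order.

Fix $J\le\ell$. At each step, discard the terms of order at least $J$, set aside the field-independent terms, and apply $\mathcal L$ to the rest. All degrees to which $\mathcal L$ is applied stay below $\ell$, so the norm is at least halved at each step. Since $e^{-c\ell^3}\le\varepsilon^\ell$, we obtain

$$\Big|\langle\mathcal O\rangle-\sum_{j<J}o_j\varepsilon^j\Big|\le C(\varepsilon\ell^5)^J,\qquad |o_j|\le2\ell^{5j}.\tag{24}$$

The $o_j$ depend only on $a$ and $L$.

At fixed $a$ and $L$, Laplace's method about the circle of minima expands $\ln(\varepsilon Z)$ in even powers of $\varepsilon$. This is the loop expansion, and uniqueness of asymptotic series identifies the $o_j$ with its coefficients.

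Take $J=2M+2$, divide (24) by $\varepsilon^3$, and integrate from $0$ to $\varepsilon$. At the point $\varepsilon e^{-z}$ we use $\ell+z\le\ell e^{z/\ell}$ in place of $\ell$, which preserves (16). With (15), for $2M+2\le\ell$ we get

$$\Big|\alpha_{a,L}-\frac1{8\varepsilon^2}+\frac{\ln\varepsilon}{L^2}-\sum_{k<M}\alpha_k(a,L)\varepsilon^{2k}\Big|\le C\ell^{10M+10}\varepsilon^{2M}.\tag{25}$$

The coefficients satisfy $|\alpha_k(a,L)|\le C\ell^{10k+10}$ for $k<M$.

### E. Convergence of the coefficients and proof of Theorem 2

No analysis of Feynman integrals is needed, because Lemma 1 forces the coefficients to converge.

Take $L_m=2^m$ and $a_m=2^{-C_1m}$, with $C_1$ a large integer, and write $\alpha_k^{(m)}=\alpha_k(a_m,L_m)$. Use $B=8t$ and $\ell=Cm$. For large enough constants $C_2$ and $s_1$, Lemma 1 and (25) give

$$\Big|\alpha-\frac t8-\sum_{k<M}\frac{\alpha_k^{(m)}}{t^k}\Big|\le\frac{(Cm)^{s_1M}}{t^M}\qquad\text{for }4\le t\le e^{m/C_2M}.\tag{26}$$

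The upper limit on $t$ makes the error of Lemma 1 and the term $L^{-2}\ln\varepsilon$ smaller than $t^{-M}$. If $t<\ell^{10}$, then (25) does not apply, but (26) follows directly from $|\alpha|\le B^C$ and the bound on the coefficients.

Put $M=k+1$ and $t_m=e^{m/C_2M}$, with $m\ge3C_2M$. Subtract (26) for $m$ and $m+1$. The result bounds a polynomial of degree $k$ in $1/t$ on the interval $[1/t_m,2/t_m]$. By Chebyshev's inequality, its leading coefficient is at most $(4t_m)^k$ times its maximum there. Thus

$$|\alpha_k^{(m+1)}-\alpha_k^{(m)}|\le(Cm)^{s_1M}e^{-m/C_2M}.$$

Summing over $m$ shows that $\alpha_k^{(m)}\to\alpha_k$, with

$$|\alpha_k|\le(CM)^{3s_1M},\qquad |\alpha_k^{(m)}-\alpha_k|\le(CM)^{3s_1M}e^{-m/2C_2M}.\tag{27}$$

For given $M$ and $t$, now choose $m=\lceil3C_2M^2\ln t\rceil$. By (26) and (27), the series $\sum\alpha_kt^{-k}$ truncated after $M$ terms has remainder at most $(CM\ln t)^{3s_1M}t^{-M}$. Apply this with $2M$ in place of $M$, and bound the extra terms by (27). This removes the logarithm and leaves $(CM)^{6s_1M}t^{-M}$.

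Equation (14) now gives (8), with $\Phi_k=4\alpha_{k+1}$, once we know that $\alpha_0=1/8\pi$. This is checked in Sec. IV A.

To obtain (9), use (8) with $2M$ terms on $[Y-1,Y+1]$. The second derivative of the truncated series is at most $(CM)^{CM}$ there. Since $\Phi+Y^2/4$ is convex, its one-sided derivatives lie between its backward and forward difference quotients. Taking the step $t^{-M}$ shows that $\Phi'(Y\pm0)$ equals the termwise derivative up to $(CM)^{CM}t^{-M}$. With $dt/dY=(1-1/\pi t)^{-1}$, this is (9). ∎

## IV. Explicit results

### A. The first coefficients

The Laplace coefficients do not depend on the coordinates. Here we use $\psi=e^{i\beta}(\varepsilon^{-1}+\sigma+i\varphi)$ with $\varphi_0=0$. The Jacobian is proportional to $1+\varepsilon\sigma_0$, where $\sigma_0$ is the mean of $\sigma$. The Gaussian integral gives

$$\alpha_0(a,L)=\frac1{2L^2}\sum_{k\ne0}\ln\Big(1+\frac1\omega\Big)-\frac{G_0}2+\frac{\ln(\sqrt{2\pi}L)}{L^2}.$$

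This tends to

$$\alpha_0=\frac12\int\frac{d^2k}{(2\pi)^2}\Big[\ln\Big(1+\frac1{k^2}\Big)-\frac1{1+k^2}\Big]=\frac1{8\pi}.$$

The interaction is $\int(\frac\varepsilon2\sigma q+\frac{\varepsilon^2}8q^2)$, with $q=\sigma^2+\varphi^2-4G_0$. Put $\tau=D(0)-G_0=O(\ln L)$. Up to terms that vanish along $(a_m,L_m)$, Wick's theorem gives

$$\langle q^2\rangle_0=3\tau^2+8G_0^2,\qquad \int\langle\sigma q(0)\,\sigma q(x)\rangle_0=6\int G^3+2\int GD^2+\tau^2 .$$

The Jacobian contributes $O(\tau/L^2)$. Since $\int G=1$ and $\int GD=\tau+O(L^{-2})$,

$$\alpha_1(a,L)=\tfrac34\int G^3+\tfrac14\int G\,(D-\tau)^2+o(1).\tag{28}$$

In the limit, $G\to K_0(|x|)/2\pi$ and $D-\tau\to-[\ln(|x|/2)+\gamma_E]/2\pi$, where $K_0$ is the Bessel function and $\gamma_E$ is Euler's constant. The convergence is dominated, because $|D-\tau|\le G+C\ln(2+|x|)$.

We use two known integrals:

$$\int_0^\infty rK_0^3\,dr=\tfrac34\mathrm L,\qquad \int_0^\infty r\,(r/2)^zK_0\,dr=\Gamma(1+z/2)^2 .$$

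They give $\int G^3=3\mathrm L/16\pi^2$ and $\int G(D-\tau)^2=1/48$. This proves (10), in agreement with [4] as quoted in Eq. (2.32) of [6].

### B. Superfluid density: proof of Theorem 3

Changing $t$ by $o(1)$ makes $y=t$ exact on the lattice. Take $\ell=\ln(N/\varepsilon)\le Ct^{1/21}$.

A twist spread evenly over the bonds replaces $A_1$ by $A_1+b$, with $b=\vartheta/\varepsilon L$. It also adds $b^2L^2/2$ to $S_0$. Let $\nu_b$ be the twisted measure with the same cutoff $\eta$. By Lemma 2, the quantity $\Upsilon=2f_L/\pi$ satisfies

$$\varepsilon^2\Upsilon=1+\partial_b\,\nu_b(L^{-2}\partial_bV)\big|_{b=0}+O(e^{-c\ell^3}).$$

Treat $b$ as one more symbol of weight $R$, which is never integrated by parts. The rough part of $L^{-2}\partial_bV$ is $\varepsilon W_h$, with $h_A=(L^{-2},0)$. The second integration removes it and leaves an expression of norm at most $C\ell$. In that expression the degree exceeds the order by at most one.

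Run the iteration of Sec. III D and differentiate at $b=0$. This multiplies the discarded terms and the cutoff errors by at most $e^{C\ell}$, since $|\partial_bV|\le e^{C\ell}$ on the support of $\nu$. For $J\le\ell-1$ we find

$$\varepsilon^2\Upsilon=1+\sum_{1\le j<J}\upsilon_j\varepsilon^j+O\big(e^{C\ell}(\varepsilon\ell^5)^J\big),\qquad |\upsilon_j|\le\ell^{5j}.\tag{29}$$

At fixed $a$ and $L$, the factor $e^{C\ell}$ is a fixed power of $1/\varepsilon$, while $J$ is arbitrary. So the $\upsilon_j$ are the Laplace coefficients, and the odd ones vanish.

Under our hypothesis $\varepsilon\ell^5\le1/\ell$ for large $t$. Choosing $J=\lfloor\ell\rfloor-1$ makes the error in (29) at most $\varepsilon^3$. Hence

$$\Upsilon=t+\upsilon_2+O(\ell^{20}/t+\varepsilon)=t+\upsilon_2+o(1).$$

To find $\upsilon_2$, use

$$\Upsilon=\big\langle\mathrm{Re}\,\psi^*(0)\psi(ae_1)\big\rangle-L^{-2}\Big\langle\Big(\int\mathrm{Im}\,\psi^*\nabla_1\psi\Big)^2\Big\rangle$$

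in the coordinates of Sec. IV A. There $\langle\sigma\rangle=-\varepsilon(\tau+o(1))/2$ to first order, so

$$\upsilon_2=G(ae_1)+D(ae_1)-\tau-\frac4{L^2}\sum_{k\ne0}\frac{\sin^2(ak_1)}{a^2\omega(1+\omega)}+o(1).$$

Write $\omega=\omega_1+\omega_2$, with $\omega_i=2a^{-2}(1-\cos ak_i)$, and symmetrize in the two directions. This gives

$$\upsilon_2=-\frac1N\sum_{k\ne0}\frac{\omega_1\omega_2+\omega/4}{\omega(1+\omega)}+o(1).$$

The summand is bounded, so $\upsilon_2$ tends to minus the Brillouin-zone average of $\omega_1\omega_2/\omega^2$. In lattice units, $-\omega_1\omega_2/\omega^2$ is the divergence of $(\sin k_1,\sin k_2)/\omega$. This vector field has flux $2\pi$ out of the origin, and the zone has area $4\pi^2$. Therefore $\upsilon_2\to-1/2\pi$. ∎

### C. Comparison with the published data

Two consequences can be checked against Table I of [1] without knowing $\xi_\mu$. We combine the quoted errors as if they were independent.

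The first is Eq. (7), which gives

$$\Delta Q=\Delta(\theta^2/2+\theta/\pi)+\int\theta\,dX .$$

Across the transition, from $X=-0.2556$ to $X=0.2444$, the $g$ column gives $1.58(1)$ for the left side. The $\theta$ column and the trapezoidal rule give $1.57(1)$ for the right side.

The second is the limit $Q-\theta^2\to2\Phi_0=0.1307$, where MF theory predicts zero. The tabulated data give the following values.

| $X$ | 0.4944 | 0.9944 | 1.9944 | 2.9944 | 3.9944 |
|---|---|---|---|---|---|
| $Q-\theta^2$ | 0.17(3) | 0.16(5) | 0.09(8) | 0.21(10) | 0.18(10) |

They are consistent with the predicted limit and lie systematically above zero. This is only a consistency check, since our remainder constants are not evaluated numerically.

## V. Conclusions

On the superfluid side, the loop expansion about the nonexistent condensate is the true asymptotic expansion of the universal thermodynamic functions. This proves, for $N=2$, the expectation stated in [6], and it turns the first two laws (3) into leading terms of controlled series.

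Equation (11) also helps to explain why those laws work so well. Once the logarithm is absorbed into $t$, the equation of state has no correction of relative order $t^{-1}$ or $t^{-2}$. The first correction to $g$ is only $0.065/t^2$ in relative terms.

Truncating (8) and (9) at $M\sim t^{1/s}$ leaves an error of at most $C\exp(-ct^{1/s})$. This bounds every effect invisible to perturbation theory, including the contribution of vortices to the equation of state. We have not optimized $s$.

Three matters are not settled here. Theorem 3 concerns large finite tori and does not give the thermodynamic limit of $f$. Near $X=0$ our only result is Theorem 1, so numerical values there still come from simulation. Finally, as in [1], we start from the classical model and do not derive it from the quantum gas.

## References

1. N. Prokof'ev and B. Svistunov, Phys. Rev. A **66**, 043608 (2002); arXiv:cond-mat/0206223.
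2. A. Rançon and N. Dupuis, Phys. Rev. A **85**, 063607 (2012).
3. Y. Rabahi, I. Balog, and A. Rançon, arXiv:2611.30407.
4. A. Jevicki, Phys. Lett. B **71**, 327 (1977).
5. F. David, Commun. Math. Phys. **81**, 149 (1981); S. Elitzur, Nucl. Phys. B **212**, 501 (1983).
6. M. Mariño and T. Reis, "A new renormalon in two dimensions," arXiv:1912.06228.
7. J. Bricmont, J.-R. Fontaine, J. L. Lebowitz, E. H. Lieb, and T. Spencer, Commun. Math. Phys. **78**, 545 (1981).
8. A. Giuliani and S. Ott, arXiv:2302.07299.
9. J. Glimm, A. Jaffe, and T. Spencer, Ann. Phys. (N.Y.) **101**, 610 and 631 (1976).
10. B. Gess, K. Seong, and P. Tsatsoulis, arXiv:2404.14539.
11. A. Rançon and N. Dupuis, arXiv:2212.06857.
12. V. N. Popov, *Functional Integrals in Quantum Field Theory and Statistical Physics* (Reidel, Dordrecht, 1983).
13. B. Simon, *The $P(\phi)_2$ Euclidean (Quantum) Field Theory* (Princeton University Press, 1974).
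14. J. Fröhlich, B. Simon, and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).
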